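\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title[Rational curves in linear sections of $Gr(2,5)$]{A short proof of rationality for spaces of low degree curves in linear sections of $Gr(2,5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grassmannian, rational curves, del Pezzo variety, rationality}
\subjclass[2020]{14E08, 14M15, 14J45}

\begin{document}

\begin{abstract}
Chung, Hong and Lee showed that the spaces of lines, smooth conics and twisted cubics on general linear sections of $Gr(2,5)$ are rational. We give a short, self-contained proof, based on one dense orbit and one incidence variety.
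\end{abstract}
\maketitle

\section{Introduction}

Much of the geometry of a Fano variety can be read from its curves of small degree. On cubic hypersurfaces, the lines already form varieties that are far from rational \cite{CG,BD}. Del Pezzo varieties of degree five behave differently. For $2\le m\le 6$, let $Y^m_5$ be the $m$-fold cut out of $G=Gr(2,5)\subset\PP^9$ by $6-m$ general hyperplanes, and let $R_d(Y^m_5)$ be the space of smooth rational curves of degree $d$ on it.

The threefold was understood first. By work of Furushima--Nakayama, Iliev, Faenzi and Sanna \cite{FN,Ili,Fae,San}, the Hilbert schemes of lines, conics and cubics on $Y^3_5$ are
\begin{equation}\label{three}
\PP^2,\qquad \PP^4,\qquad Gr(2,5).
\end{equation}
Chung, Hong and Lee then established rationality in every dimension \cite[Theorem 1.1]{CHL}. The aim of this note is to give a simpler proof of their theorem, in the following form.

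\begin{theo}[Theorem \ref{main}]\label{intro}
Let $1\le d\le 3$. For $3\le m\le 6$, the space $R_d(Y^m_5)$ is smooth, irreducible and rational. Every connected component of $R_d(Y^2_5)$ is smooth and rational.
\end{theo}

For the surface one must speak of components, since there are $10$, $5$ and $5$ of them in degrees $1$, $2$ and $3$ \cite[Lemma 3.2]{CHL}.

The proof in \cite{CHL} attaches a vertex to a line, an envelope to a conic and an axis to a cubic, and identifies the general fibers of the resulting maps for $m=4,5,6$. This exhibits one rational component. That there is no other component is deduced from \eqref{three}, which also supplies the case $m=3$. For conics, Fu \cite[Theorem 1.1]{Fu} recently gave a proof that avoids \eqref{three} and applies to sections of codimension at most three of any Grassmannian. It excludes other components by classifying the conics that span a plane inside the Grassmannian, and by estimating the dimensions of determinantal strata.

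Our proof needs neither \eqref{three} nor a stratification. In \S\ref{sG} we observe that a general curve of degree $d\le3$ in $G$ is built from $d+2\le 5$ independent vectors. Hence $GL_5$ has a dense orbit in $R_d(G)$, and one look at a Hankel matrix embeds this orbit in a Grassmannian bundle, for the three degrees at once. In \S\ref{sR} we let the hyperplanes vary. The pairs consisting of a curve and a system of hyperplanes through it form a vector bundle over $R_d(G)$. An open condition that holds for a single pair therefore holds on a dense subset of $R_d(Y^m_5)$, and we never need to know where it fails. This gives irreducibility and rationality together. Only the surface and the lines on the threefold remain, and each takes one paragraph.

The vertex, envelope and axis, and the bundles they define, are taken from \cite{CHL}; for conics see also \cite[\S3.1]{IM}. Passing from $G$ to its sections through an incidence variety is a standard device. Takagi and Zucconi use it to prove irreducibility results on $Y^3_5$ \cite[\S2.5]{TZ}, and Lemma \ref{dense} below is a variant of \cite[Lemma 2.2]{Fu} in which the open condition may also involve the hyperplanes. The description of lines on $Y^3_5$ by kernels of skew forms is classical and goes back to Castelnuovo \cite{Cas}. What we contribute is the shorter route through these ideas.

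\subsection{Notations}
We work over $\CC$. Put $V=\CC^5$ and $G=Gr(2,V)\subset\PP(\wedge^2V)$, with tautological subbundle $\cU$. Grassmannians and projective spaces parametrize subspaces. For $Z\subset\PP^9$ closed, $R_d(Z)$ is the open subscheme of the Hilbert scheme of $Z$ whose points are the smooth rational curves of degree $d$.

Throughout, $1\le d\le 3$. Since a smooth plane cubic is not rational, each $C\in R_d(G)$ is a rational normal curve. We write its linear span as $\PP(W_C)$, where $W_C\subset\wedge^2V$ has dimension $d+1$.

\section{Rational curves in $Gr(2,5)$}\label{sG}

In this section we identify a dense open subset of $R_d(G)$ with an open subset of a Grassmannian bundle.

Put $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$. To a tuple $(u_0,\dots,u_a,v_0,\dots,v_b)\in V^{d+2}$ we attach the polynomials
\[
u(t)=\sum_{i=0}^a u_it^i,\qquad v(t)=\sum_{j=0}^b v_jt^j .
\]
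Let $P\subset V^{d+2}$ be the open set on which the $d+1$ coefficients of $u(t)\wedge v(t)$ are linearly independent. For a tuple in $P$, the map $t\mapsto[u(t)\wedge v(t)]$ parametrizes a rational normal curve of degree $d$ in $G$. This defines a morphism $P\to R_d(G)$. Linearly independent tuples exist because $d+2\le5$, and they belong to $P$.

\begin{defi}
A curve in $R_d(G)$ is \emph{standard} if it comes from a linearly independent tuple. The set of standard curves is denoted by $R^\circ$.
\end{defi}

\begin{lemm}\label{orbit}
The scheme $R_d(G)$ is smooth and irreducible of dimension $5d+3$, and $R^\circ$ is an open $GL(V)$-orbit in it.
\end{lemm}

\begin{proof}
Let $C\in R_d(G)$. As $G$ is homogeneous, $N_{C/G}$ is globally generated. It has rank $5$ and degree $5d-2$, so $h^1(N_{C/G})=0$ and $h^0(N_{C/G})=5d+3$. Hence $R_d(G)$ is smooth of pure dimension $5d+3$ \cite[Theorem I.2.8]{Kol}.

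By Grothendieck's splitting theorem, $\cU|_C$ is a sum of two line bundles on $\PP^1$ of nonpositive degrees with sum $-d$. So either $\cU|_C\cong\cO(-a)\oplus\cO(-b)$, or $d\ge2$ and $\cU|_C\cong\cO\oplus\cO(-d)$. In the first case the two summands provide $u(t)$ and $v(t)$, and $C$ is in the image of $P$. In the second case $C$ lies in $\PP(p\wedge V)\cong\PP^3$ for some $[p]\in\PP(V)$, and such curves depend on at most $4+4d<5d+3$ parameters. Thus the image of $P$ is dense.

The independent tuples are dense in $P$ and form one $GL(V)$-orbit. So $R^\circ$ is a dense orbit. It follows that $R^\circ$ is open and that $R_d(G)$ is irreducible.
\end{proof}

For a standard curve $C$, define a subspace $F_C\subset V$ by the table below. The table also lists the Grassmannian $B$ that contains $F_C$, and, for every $F\in B$, a subspace $K_F\subset\wedge^2V$ of dimension $r$.
\[
\renewcommand{\arraystretch}{1.25}
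\begin{array}{c|l|c|c|c|c}
d & \qquad\qquad F_C & B & K_F & r & \dim B+\dim Gr(d+1,r)\\ \hline
1 & \text{vertex } \langle u_0\rangle & Gr(1,V) & F\wedge V & 4 & 4+4=8\\
2 & \text{envelope } \langle u_0,u_1,v_0,v_1\rangle & Gr(4,V) & \wedge^2F & 6 & 4+9=13\\
3 & \text{axis } \langle u_0,u_1\rangle & Gr(2,V) & F\wedge V & 7 & 6+12=18
\end{array}
\]
The subspace $F_C$ depends only on $C$. For $d=2$ it is spanned by the fibers of $\cU|_C$. For $d$ odd it is spanned by the fibers of the unique line subbundle of $\cU|_C$ of degree $-a$. In each case $W_C\subset K_{F_C}$. The spaces $K_F$ form a vector bundle on $B$, and we consider its Grassmannian bundle
\[
X=\{(F,W)\mid F\in B,\ W\subset K_F,\ \dim W=d+1\}.
\]
By the last column of the table, $X$ is irreducible of dimension $5d+3$.

\begin{prop}\label{model}
The map $C\mapsto(F_C,W_C)$ is an open immersion of $R^\circ$ into $X$.
\end{prop}

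\begin{proof}
Let $C$ be standard. The elements of $W_C$ are the bivectors
\[
\sum_{i,j}x_{i+j}\,u_i\wedge v_j,\qquad (x_0,\dots,x_d)\in\CC^{d+1}.
\]
Since the $u_i$ and $v_j$ are independent, such a bivector is decomposable exactly when the $(a+1)\times(b+1)$ Hankel matrix $(x_{i+j})$ has rank at most one. This is the usual description of the rational normal curve $(1:t:\dots:t^d)$. Hence $C=G\cap\PP(W_C)$ as sets.

It follows that $C$ and $(F_C,W_C)$ have the same stabilizer in $GL(V)$. So the map is an isomorphism from the orbit $R^\circ$ onto an orbit in $X$. The latter has dimension $5d+3=\dim X$, so it is open.
\end{proof}

\section{Rationality of the spaces of curves in linear sections}\label{sR}

Put $k=6-m$ and $S=\Hom(\wedge^2V,\CC^k)$. For $\omega\in S$ let $Y_\omega=G\cap\PP(\ker\omega)$. Thus $Y^m_5=Y_\omega$ for general $\omega$. This section proves the following result.

\begin{theo}\label{main}
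For $3\le m\le6$, the scheme $R_d(Y^m_5)$ is a smooth irreducible rational variety of dimension $(m-1)d+m-3$. Every connected component of $R_d(Y^2_5)$ is an open subset of a projective space.
\end{theo}

We begin with the surface.

\begin{lemm}\label{surface}
Theorem \ref{main} holds for $m=2$.
\end{lemm}

\begin{proof}
The surface $Y=Y^2_5$ is smooth by Bertini's theorem, and $K_Y=\cO_Y(-1)$ by adjunction. Kodaira vanishing gives $H^1(\cO_Y)=0$, so the Picard scheme of $Y$ is discrete and reduced. The scheme of effective divisors on $Y$ is therefore a disjoint union of complete linear systems, and $R_d(Y)$ is open in it.
\end{proof}

Next we let $\omega$ vary. If $\pi$ denotes the universal curve over $R_d(G)$, then $\pi_*\cO(1)$ is locally free, commutes with base change, and is generated by $\wedge^2V^*$. Its dual is the subbundle $\cW\subset\wedge^2V\otimes\cO$ with fibers $W_C$. A family of curves lies in $Y_\omega$ exactly when $\omega$ vanishes on the pullback of $\cW$ to its base. Hence the scheme-theoretic fiber $I_\omega$ of
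\[
I=\{(C,\omega)\in R_d(G)\times S\mid \omega(W_C)=0\}\longrightarrow S
\]
is $R_d(Y_\omega)$.

\begin{lemm}\label{dense}
Let $I^\circ\subset I$ be a nonempty open subset. For general $\omega$, the scheme $R_d(Y_\omega)$ is empty or smooth of pure dimension $e=(m-1)d+m-3$, and $I^\circ_\omega$ is dense in it.
\end{lemm}

\begin{proof}
The projection $I\to R_d(G)$ is a vector bundle with fibers $\Hom(\wedge^2V/W_C,\CC^k)$. By Lemma \ref{orbit}, $I$ is smooth and irreducible, and
\[
\dim I-\dim S=5d+3-k(d+1)=e.
\]
By generic smoothness \cite[Corollary III.10.7]{Har}, a general fiber $I_\omega$ is empty or smooth of pure dimension $e$. Since $\dim(I\setminus I^\circ)<\dim I$, a general fiber of $I\setminus I^\circ\to S$ is empty or has dimension less than $e$. So it contains no component of $I_\omega$.
\end{proof}

\begin{prop}\label{bundle}
Suppose that $k\le r-d-1$; that is, $d=1$ and $m\ge4$, or $d\in\{2,3\}$ and $m\ge3$. Then $R_d(Y^m_5)$ is irreducible and birational to $B\times Gr(d+1,r-k)$.
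\end{prop}

\begin{proof}
Let $T\subset B\times S$ be the open set of pairs $(F,\omega)$ for which $\omega\colon K_F\to\CC^k$ is surjective. The kernels $K_F\cap\ker\omega$ form a vector bundle $\cN$ of rank $r-k$ on $T$. Consider the open set
\[
I^\circ=\{(C,\omega)\in I\mid C\in R^\circ,\ (F_C,\omega)\in T\}.
\]
It is nonempty: for any standard $C$ we have $\dim K_{F_C}/W_C=r-d-1\ge k$, so some $\omega$ kills $W_C$ and maps $K_{F_C}$ onto $\CC^k$.

The Grassmannian bundle $Gr(d+1,\cN)$ is the subscheme of $X\times S$ defined by the conditions $(F,\omega)\in T$ and $\omega(W)=0$. By Proposition \ref{model}, $I^\circ$ is an open subscheme of it. The projection $Gr(d+1,\cN)\to S$ is smooth, hence open, so the image of $I^\circ$ contains a general $\omega$.

For such an $\omega$, then, $I^\circ_\omega$ is a nonempty open subset of the Grassmannian bundle of a vector bundle of rank $r-k$ on the open set $T_\omega\subset B$. This bundle is Zariski locally trivial, so $I^\circ_\omega$ is irreducible and birational to $B\times Gr(d+1,r-k)$. By Lemma \ref{dense}, $I^\circ_\omega$ is dense in $R_d(Y_\omega)$.
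\end{proof}

One case is left.

\begin{lemm}\label{lines}
$R_1(Y^3_5)\cong\PP^2$.
\end{lemm}

\begin{proof}
Let $A\subset\wedge^2V^*$ be the span of the three components of $\omega$. The skew forms of rank two make up a sixfold in $\PP^9$, which the general plane $\PP(A)$ does not meet. So every nonzero $\alpha\in A$ has rank four and a one-dimensional kernel $F_\alpha$.

For $F\in Gr(1,V)$ put $A_F=\{\alpha\in A\mid\alpha(F\wedge V)=0\}$. Then $\dim A_F\le1$, since otherwise the Pfaffian on $V/F$ would vanish at a nonzero element of $A_F$, which would have rank two. Moreover,
\[
\dim(K_F\cap\ker\omega)=4-(3-\dim A_F)=1+\dim A_F .
\]
Every line in $G$ is standard and so has a unique vertex. The lines in $Y_\omega$ with vertex $F$ correspond to the two-dimensional subspaces of $K_F\cap\ker\omega$. Such a line therefore exists exactly when $F=F_\alpha$ for some $[\alpha]\in\PP(A)$, and then both the line and $[\alpha]$ are unique. Thus
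\[
\PP(A)\longrightarrow R_1(Y_\omega),\qquad[\alpha]\longmapsto\PP(K_{F_\alpha}\cap\ker\omega)
\]
is bijective. It is a morphism because the kernels involved have constant dimension. The target is smooth by Lemma \ref{dense}, so the map is an isomorphism by Zariski's main theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{surface} treats $m=2$. For $m\ge3$, Proposition \ref{bundle} and Lemma \ref{lines} give irreducibility and rationality, because products of Grassmannians are rational. Lemma \ref{dense} gives smoothness and the dimension.
\end{proof}

\begin{rema}
The same argument applies to the Hilbert scheme $H_2$ of all conics, singular ones included. It is known that $H_2(G)$ is smooth and irreducible \cite[\S3.1]{IM}. Every conic spans a plane, so $\cW$ extends to $H_2(G)$, and the proof of Lemma \ref{dense} works with $H_2(G)$ in place of $R_2(G)$. Take for $I^\circ$ the set of pairs in which the conic is smooth. Then $H_2(Y^m_5)$ is smooth and contains $R_2(Y^m_5)$ as a dense subset, so it is irreducible for $m\ge3$. This recovers \cite[Theorem 1.2]{CHL}, though not the description by blow-ups from which it is derived there.
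\end{rema}

\end{document}
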